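\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Bell's nonlocality of $N$ qudits: the growth rate in the number of parties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum violation of Bell inequalities grows exponentially with the number $N$ of parties. For $N$ qudits it cannot exceed $(2d-1)^{N-1}$ [Loubenets, Found. Phys. 47, 1100 (2017)], while the known examples grow roughly as $d^{N/2}$. We prove that the optimal base of this exponential is $(1+o(1))\,d/\ln d$ under all generalized measurements. Under projective measurements, we determine the base within the factor $\sqrt{1-d^{-2}}$ for every $d$ and show that it equals $(d-3/2)/(H_{d}-1)+o(1)$, where $H_{d}$ is the harmonic number. For these measurements, we also find the exact base for typical pure states and the exact base of a new bound in terms of the purity of a state. For qubits, the interval $[\pi /2,3]$ for the optimal base is narrowed to $[1.593,1.633]$. The upper bounds come from explicit LqHV (local quasi hidden variable) models and the lower bounds from random Bell inequalities.
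\end{abstract}

\noindent \textbf{Keywords:} Multipartite Bell inequalities -- Maximal quantum violation -- The LqHV modelling -- Random states

\section{Introduction}

Since the work of Mermin \cite{Mer}, it has been known that the conflict between quantum theory and local hidden variable (LHV) models, found by Bell \cite{Bell}, can be exponentially large in the number of parties. It is therefore natural to ask \emph{by what factor one more particle of dimension $d$ can increase the violation of a Bell inequality}.

For general\footnote{Here, inequalities on joint probabilities with any numbers of settings and outcomes. Correlation inequalities are a special case.} Bell inequalities, Loubenets \cite{L12,L17} identified the maximal violation with the least total variation norm of \emph{a LqHV (local quasi hidden variable) model}. In this way she proved \cite{L17,L17b} that, for every $N$-qudit state $\rho $ and all generalized measurements, the maximal violation satisfies
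\begin{equation}
\Upsilon _{\rho }\leq (2d-1)^{N-1}.  \label{old}
\end{equation}
To our knowledge, no better bound valid for all $d$ and $N$ has been stated since.

For two parties, it is known that a logarithm can be gained. For the maximally entangled state, Palazuelos \cite{Pal} proved the bound $O(d/\sqrt{\ln d})$ and deduced the bound $O(d/\ln d)$ for projective measurements from the local model of \cite{Alm}. Kotowski and Oszmaniec \cite{KO} extended that model to generalized measurements at the cost of a factor $50$ in visibility. Applied site by site, as in (\ref{trace}) below, their result would put a base of about $100\,d/\ln d$ in (\ref{old}).

The known lower bounds are much smaller. For qubits, the Greenberger--Horne--Zeilinger (GHZ) state gives the base $\sqrt{2}$ with two settings \cite{Mer} and $\pi /2$ with arbitrarily many \cite{Zuk}. For large $d$, the multipartite correlation inequalities of \cite{PG,BV}, as well as products of the bipartite inequalities of \cite{BRSW}, give the base $\sqrt{d}$ up to logarithmic factors.

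Let $r_{d}$ be the optimal base in (\ref{old}) and $r_{d}^{pr}$ its analog for projective measurements. \emph{We prove that, as $d\rightarrow \infty $,}
\begin{equation}
r_{d}=\frac{d}{\ln d}\Bigl(1+O\Bigl(\frac{\ln \ln d}{\ln d}\Bigr)\Bigr),\qquad
r_{d}^{pr}=\frac{d-3/2}{H_{d}-1}+O\Bigl(\frac{1}{d\ln d}\Bigr),  \label{main}
\end{equation}
\emph{where $H_{d}=1+\frac{1}{2}+\cdots +\frac{1}{d}$, and that $1.593<r_{2}<1.633$.} These relations follow from two-sided bounds valid for all $d,N\geq 2$. Our upper bound is strictly smaller than (\ref{old}) in each of these cases.

The material is arranged in five further sections.

Section 2 defines the growth rates and the constants that govern them.

Section 3 constructs LqHV models and derives the upper bounds.

Section 4 analyzes attainability of these bounds via random Bell inequalities.

Section 5 evaluates the constants in $d$, completes the proof of (\ref{main}) and treats qubits as an example.

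Section 6 discusses the meaning of the results and what remains open.

\section{Multipartite Bell inequalities and the growth rate of their violation}

Let the $n$-th of $N$ parties choose one of finitely many settings $s_{n}$ and observe one of finitely many\footnote{This loses no generality. For arbitrary outcome spaces and POV measures $M$, average each $f_{\mathbf{s}}$ over the cells of finite partitions with respect to the product of the measures $\tr [M(\cdot )]/d$. The LHV constant does not increase, and the quantum value is recovered in the limit by martingale convergence.} outcomes $a_{n}$. Denote the joint probabilities by $p_{\mathbf{s}}(\mathbf{a})$. A family $\Phi =\{f_{\mathbf{s}}\}$ of real functions defines a Bell expression and its LHV constant,
\begin{equation}
\mathcal{B}_{\Phi }=\sum_{\mathbf{s},\mathbf{a}}f_{\mathbf{s}}(\mathbf{a})p_{\mathbf{s}}(\mathbf{a}),\qquad
\mathcal{B}_{\Phi }^{lhv}=\max \Bigl|\sum_{\mathbf{s}}f_{\mathbf{s}}(a_{1}(s_{1}),\ldots ,a_{N}(s_{N}))\Bigr|,
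\end{equation}
with the maximum over all assignments $a_{n}(\cdot )$ of outcomes to settings.

A LqHV model \cite{L12} is a representation
\begin{equation}
p_{\mathbf{s}}(\mathbf{a})=\int p_{1}(a_{1}|s_{1},\omega )\cdots p_{N}(a_{N}|s_{N},\omega )\,\mu (\mathrm{d}\omega )
\end{equation}
via conditional probabilities $p_{n}$ and a normalized signed measure $\mu $. For each fixed $\omega $, the Bell expression is bounded in modulus by $\mathcal{B}_{\Phi }^{lhv}$. Hence
\begin{equation}
|\mathcal{B}_{\Phi }|\leq \Vert \mu \Vert _{var}\,\mathcal{B}_{\Phi }^{lhv}.  \label{var}
\end{equation}

For a state $\rho $ on $(\mathbb{C}^{d})^{\otimes N}$, let $\Upsilon _{\rho }$ be the supremum of $|\mathcal{B}_{\Phi }|/\mathcal{B}_{\Phi }^{lhv}$ over all $\Phi $ with $\mathcal{B}_{\Phi }^{lhv}\neq 0$ and all local generalized measurements. This is the parameter bounded in (\ref{old}). Let $\Upsilon _{\rho }^{pr}$ be the same supremum for projective measurements, and let $\Upsilon _{d,N}$, $\Upsilon _{d,N}^{pr}$ be the suprema of these parameters over $\rho $.

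Taking products of states and of Bell expressions shows that $\Upsilon _{d,N+N^{\prime }}\geq \Upsilon _{d,N}\Upsilon _{d,N^{\prime }}$, and similarly in the projective case. By Fekete's lemma, \emph{the growth rates}
\begin{equation}
r_{d}=\lim_{N\rightarrow \infty }(\Upsilon _{d,N})^{1/N},\qquad r_{d}^{pr}=\lim_{N\rightarrow \infty }(\Upsilon _{d,N}^{pr})^{1/N}\leq r_{d}
\end{equation}
exist.

We write $\HH$ for the real Euclidean space of Hermitian $d\times d$ matrices with the Hilbert--Schmidt norm $\Vert \cdot \Vert _{2}$, and $\HH_{0}$ for its traceless subspace. We put $e_{0}=I/\sqrt{d}$ and $P_{u}=|u\rangle \langle u|$. For a uniformly distributed unit vector $u\in \mathbb{C}^{d}$,
\begin{equation}
\E\,\tr [XP_{u}]\,\tr [YP_{u}]=\frac{\tr [X]\,\tr [Y]+\tr [XY]}{d(d+1)}.  \label{haar}
\end{equation}

Let $v_{1},\ldots ,v_{d}$ be a Haar distributed orthonormal basis, and put
\begin{equation}
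m(Y)=\E\max_{a}\langle v_{a},Yv_{a}\rangle ,\qquad R_{d}=\max \{m(Y):Y\in \HH_{0},\ \Vert Y\Vert _{2}=1\}.  \label{R}
\end{equation}
This single-qudit quantity enters both the upper and the lower bounds, through the constants
\begin{equation}
\kappa _{d}=\frac{1}{R_{d}}\sqrt{\frac{d-1}{d+1}},\qquad \beta _{d}=\sqrt{(1-d^{-2})\kappa _{d}^{2}+d^{-1}}.  \label{kappa}
\end{equation}
We evaluate $R_{d}$ in Section 5, without using Sections 3 and 4. Until then, we need only one consequence of that evaluation:
\begin{equation}
\kappa _{d}^{2}>d.  \label{kd}
\end{equation}

\section{The LqHV modelling and upper bounds}

Let $G=I+G_{0}$, where $G_{0}$ is a bounded random element of $\HH_{0}$ with a unitarily invariant distribution. We say that $G$ \emph{represents} a measurement $\{M_{a}\}$ if there are conditional probabilities $p(a|G)$ such that
\begin{equation}
\E[\,p(a|G)\,G\,]=M_{a}\quad \text{for all }a.  \label{rep}
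\end{equation}

Suppose that $G$ represents all measurements of a scenario. Take independent copies $G_{1},\ldots ,G_{N-1}$ of $G$ and form the Hermitian matrix
\begin{equation}
X=\tr _{1,\ldots ,N-1}[\rho \,(G_{1}\otimes \cdots \otimes G_{N-1}\otimes I)]
\end{equation}
with positive and negative parts $X_{\pm }$. Give the variable $\omega =(G_{1},\ldots ,G_{N-1},\pm )$ the weight $\pm \tr [X_{\pm }]$ relative to the distribution of the $G_{n}$. Let a party $n<N$ respond to $G_{n}$ as in (\ref{rep}), and let the last party respond with probabilities $\tr [X_{\pm }M_{a}]/\tr [X_{\pm }]$. By (\ref{rep}), this is a LqHV model of the scenario, and
\begin{equation}
\Vert \mu \Vert _{var}=\E\Vert X\Vert _{1}\leq (d\,\E\Vert X\Vert _{2}^{2})^{1/2}.  \label{mu}
\end{equation}

We estimate (\ref{mu}) in two ways. Splitting $G$ and a Hermitian operator $W$ into positive and negative parts gives $\Vert \tr _{1}[W(G\otimes I)]\Vert _{1}\leq \tr [|W|(|G|\otimes I)]$. Since $\E|G|$ is a multiple of $I$, iteration over the sites yields
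\begin{equation}
\Vert \mu \Vert _{var}\leq (\E\Vert G\Vert _{1}/d)^{N-1}.  \label{trace}
\end{equation}

The second estimate is the one that gives the right base. Complete $e_{0}$ to an orthonormal basis $\{e_{j}\}$ of $\HH$. The unitary group acts irreducibly on $\HH_{0}$, so that $\E\,\tr [Ge_{i}]\tr [Ge_{j}]=\lambda _{j}\delta _{ij}$, where
\begin{equation*}
\lambda _{0}=d,\qquad \lambda _{j}=k_{G}^{2}:=\frac{\E\Vert G_{0}\Vert _{2}^{2}}{d^{2}-1}\quad (j\neq 0).
\end{equation*}
With $\rho _{\mathbf{j}}=\tr [\rho \,(e_{j_{1}}\otimes \cdots \otimes e_{j_{N}})]$, we therefore have
\begin{equation}
\E\Vert X\Vert _{2}^{2}=\sum_{\mathbf{j}}\rho _{\mathbf{j}}^{2}\,\lambda _{j_{1}}\cdots \lambda _{j_{N-1}}.  \label{second}
\end{equation}
Suppose that $G$ represents a measurement in an orthonormal basis. Pairing (\ref{rep}) with $M_{a}$ and summing over $a$ gives $d\leq 1+\E\,m(G_{0})\leq 1+R_{d}\sqrt{d^{2}-1}\,k_{G}$. Thus $k_{G}\geq \kappa _{d}>\sqrt{d}$, and (\ref{mu}), (\ref{second}) imply
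\begin{equation}
\Vert \mu \Vert _{var}\leq \sqrt{d\,\tr [\rho ^{2}]}\;k_{G}^{N-1}.  \label{hs}
\end{equation}

It remains to choose $G$. \emph{For projective measurements}, take
\begin{equation}
G=I+\frac{d-1}{R_{d}}\,UYU^{\ast },  \label{Gpr}
\end{equation}
where $Y$ is a maximizer in (\ref{R}) and $U$ is a Haar unitary. Given a basis $\{w_{a}\}$, we use the response rule of \cite{Alm,WJD}: output the $a$ that maximizes $\langle w_{a},Gw_{a}\rangle $, breaking ties uniformly. Each outcome has probability $1/d$. The matrix $\E[p(a|G)UYU^{\ast }]$ is traceless and commutes with diagonal unitaries and with the permutations fixing $a$. Hence it equals $c(P_{w_{a}}-I/d)$. Pairing with $P_{w_{a}}$ and summing gives $c(d-1)=R_{d}$, which proves (\ref{rep}). Every projective measurement is a coarse graining of a basis measurement. So (\ref{Gpr}) represents all of them, and it has $k_{G}=\kappa _{d}$.

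\emph{For generalized measurements}, we look for $G$ of the form
\begin{equation}
G=I+\zeta ^{-1}(d\,P_{u}-I),\qquad 0<\zeta \leq 1,  \label{Ggen}
\end{equation}
with a uniform unit vector $u$. Here $k_{G}$ and $\Vert G\Vert _{1}/d$ are, respectively,
\begin{equation}
k(\zeta )=\frac{1}{\zeta }\sqrt{\frac{d}{d+1}},\qquad \theta (\zeta )=\frac{2(d-1)}{d\zeta }-\frac{d-2}{d}.
\end{equation}
To make $\zeta $ large, we combine stick breaking with an update by a random imaginary increment. The latter update was used for Werner states by Zhang and Chen \cite{ZChen}.

Write $M_{a}=\sum_{i}w_{a,i}P_{\varphi _{a,i}}$ with $w_{a,i}\geq 0$, and draw the pair $(a,\varphi _{a,i})$ with probability $w_{a,i}/d$. The resulting unit vector $\varphi $ satisfies $\E P_{\varphi }=I/d$. Independently, draw a uniform unit vector $u^{\prime }$, a fair sign, and $b\in [0,1]$ with density $d(1-b)^{d-1}$. Put
\begin{equation}
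u=\sqrt{1-b}\;u^{\prime }\pm i\sqrt{b}\,\frac{\langle \varphi ,u^{\prime }\rangle }{|\langle \varphi ,u^{\prime }\rangle |}\,\varphi .  \label{step}
\end{equation}
Then $\Vert u\Vert =1$, and the average of $P_{u}$ over the sign is $bP_{\varphi }+(1-b)P_{u^{\prime }}$.

The vector $u$ is again uniform. Indeed, given $\varphi $, its distribution is invariant under the unitaries commuting with $P_{\varphi }$. It is therefore determined by the distribution of
\begin{equation*}
x=1-|\langle \varphi ,u\rangle |^{2}=(1-b)(1-|\langle \varphi ,u^{\prime }\rangle |^{2}).
\end{equation*}
The two factors are independent, with distribution functions $x^{d}$ and $x^{d-1}$. Their product has density $d(1-x)\cdot (d-1)x^{d-2}$. Thus, given $\varphi $, the vector $u$ has density $d|\langle \varphi ,u\rangle |^{2}$ relative to the uniform distribution, and this density averages to $1$ over $\varphi $.

Now take independent copies $(a_{j},\varphi _{j},b_{j})$, $j=1,\ldots ,l$, and an independent uniform vector $u_{l}$. Obtain $u_{j-1}$ from $u_{j}$ by (\ref{step}) with $\varphi _{j},b_{j}$ and a fresh sign. Then $u=u_{0}$ is uniform, and the conditional mean of $d\,P_{u}-I$, given all the triples, is
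\begin{equation}
\sum_{j\leq l}W_{j}\,(d\,P_{\varphi _{j}}-I),\qquad W_{j}=b_{j}\prod_{i<j}(1-b_{i}).  \label{stick}
\end{equation}
Let $J$ be the index of the largest $W_{j}$. The weights are independent of the pairs $(a_{j},\varphi _{j})$, so the terms with $j\neq J$ in (\ref{stick}) have zero mean given $a_{J}$. With $\zeta =\E\max_{j\leq l}W_{j}$, we get
\begin{equation*}
\Pr (a_{J}=a)=\frac{\tr [M_{a}]}{d},\qquad \E[\mathbf{1}_{\{a_{J}=a\}}(d\,P_{u}-I)]=\zeta \Bigl(M_{a}-\frac{\tr [M_{a}]}{d}I\Bigr).
\end{equation*}
Hence (\ref{Ggen}) represents every measurement, with $p(a|G)=\Pr (a_{J}=a\,|\,G)$.

As $l\rightarrow \infty $, these values of $\zeta $ increase to $\zeta _{d}=\E\max_{j\geq 1}W_{j}$. The ranked weights $W_{j}$ have the Poisson--Dirichlet distribution \cite[Ch.~9]{King}. That is, they are distributed as the points of a Poisson process on $(0,\infty )$ with intensity $d\,e^{-x}/x$, divided by their sum. This sum has mean $d$ and is independent of the ratios. Computing the mean of the largest point gives
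\begin{equation}
\zeta _{d}=\frac{1}{d}\int_{0}^{\infty }\bigl(1-e^{-d\,E_{1}(x)}\bigr)\mathrm{d}x,\qquad E_{1}(x)=\int_{x}^{\infty }\frac{e^{-y}}{y}\,\mathrm{d}y.  \label{zeta}
\end{equation}

A single step, $l=1$, gives $\zeta =1/(d+1)$ and $\theta (\zeta )=2d-1$, which is exactly (\ref{old}). Since $W_{2}>W_{1}$ with positive probability, $\theta (\zeta _{d})<2d-1$.

For qubits one can do better. Zhang and Chitambar \cite{ZC} and Renner \cite{Ren} proved that, for every qubit measurement, the effects $\frac{1}{2}M_{a}+\frac{1}{4}\tr [M_{a}]I$ have the form $\E[p(a|u)\,2P_{u}]$. This says that (\ref{Ggen}) with $\zeta =1/2$ represents every qubit measurement. Relations (\ref{var}), (\ref{trace}) and (\ref{hs}) now give the upper bounds.

\medskip \noindent \textbf{Statement 1.} \emph{For all $d,N\geq 2$ and every $N$-qudit state $\rho $,}
\begin{align}
\Upsilon _{\rho }^{pr}& \leq \sqrt{d\,\tr [\rho ^{2}]}\;\kappa _{d}^{N-1},  \label{up1} \\
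\Upsilon _{\rho }& \leq \min \Bigl\{\sqrt{d\,\tr [\rho ^{2}]}\;k(\zeta _{d})^{N-1},\ \theta (\zeta _{d})^{N-1}\Bigr\}<(2d-1)^{N-1}.  \label{up2}
\end{align}
\emph{For $d=2$, the bases in (\ref{up2}) can be replaced by $\sqrt{8/3}$ and $2$, respectively.}

\section{Random Bell inequalities and attainability}

We build Bell expressions from a random operator and bound their LHV constants by a net argument. This idea is due to Bri\"{e}t and Vidick \cite{BV}, who used it for correlation inequalities. The gain here comes from using $d$-outcome measurements with coefficients matched to (\ref{R}).

Fix a Euclidean norm $|\cdot |$ on $\HH$. By \emph{a test} we mean a family of projective measurements $\{P_{a|s}\}$ and matrices $F_{a|s}\in \HH$ such that
\begin{equation}
\Bigl|\sum_{s}F_{a(s)|s}\Bigr|\leq 1\quad \text{for every assignment }a(\cdot ).  \label{test}
\end{equation}
A test defines the operator $\mathcal{D}X=\sum_{s,a}\tr [XF_{a|s}]P_{a|s}$ on $\HH$. For $T\in \HH^{\otimes N}$, put
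\begin{equation*}
f_{\mathbf{s}}(\mathbf{a})=\tr [T\,(F_{a_{1}|s_{1}}\otimes \cdots \otimes F_{a_{N}|s_{N}})].
\end{equation*}
The quantum value of this Bell expression is $\tr [\rho \,\mathcal{D}^{\otimes N}T]$. By (\ref{test}), its LHV constant is at most
\begin{equation*}
\Lambda (T)=\max_{|X_{1}|,\ldots ,|X_{N}|\leq 1}\bigl|\tr [T\,(X_{1}\otimes \cdots \otimes X_{N})]\bigr|.
\end{equation*}
Therefore
\begin{equation}
\bigl|\tr [\rho \,\mathcal{D}^{\otimes N}T]\bigr|\leq \Upsilon _{\rho }^{pr}\,\Lambda (T).  \label{dual}
\end{equation}

We also allow $s$ to range over a compact manifold, with continuous $P_{a|s}$, $F_{a|s}$ and an average in place of the sum over $s$. To justify this, divide the manifold into small cells, integrate $F_{a|s}$ over each cell and choose one measurement from it. This gives finite tests whose operators converge to $\mathcal{D}$, so (\ref{dual}) remains true.

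Let $T$ be random and suppose that, for all fixed $X_{n}$ with $|X_{n}|\leq 1$,
\begin{equation}
\E\exp \bigl(\sqrt{2}\,\bigl|\tr [T\,(X_{1}\otimes \cdots \otimes X_{N})]\bigr|\bigr)\leq 6.  \label{exp}
\end{equation}
The unit ball of $\HH$ contains a $(2N)^{-1}$-net with at most $(4N+1)^{d^{2}}$ points. Replacing the $X_{n}$ one at a time by net points shows that $\Lambda (T)$ is at most twice the maximum over the net. Hence $\E e^{\Lambda (T)/\sqrt{2}}\leq 6e^{C_{d,N}}$, where
\begin{equation}
C_{d,N}=d^{2}N\ln (4N+1)>17.
\end{equation}
By Markov's inequality, $\Lambda (T)/\sqrt{2}$ is stochastically dominated by $C_{d,N}+\ln 6$ plus a standard exponential variable. So
\begin{equation}
(\E\Lambda (T)^{2})^{1/2}\leq \sqrt{2}\,(C_{d,N}+\ln 6+\sqrt{2})\leq 1.7\,C_{d,N}.  \label{net}
\end{equation}

In our basic test, the setting is a Haar distributed basis $v$, and
\begin{equation}
P_{a|v}=P_{v_{a}},\qquad F_{a|v}=c_{0}e_{0}+\frac{c_{1}}{R_{d}}(P_{v_{a}}-I/d),\qquad c_{0}^{2}+c_{1}^{2}=1.  \label{basic}
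\end{equation}
For every assignment and every $Y\in \HH_{0}$, we have $\E\,\tr [YP_{v_{a(v)}}]\leq R_{d}\Vert Y\Vert _{2}$. Thus $\Vert \E P_{v_{a(v)}}-I/d\Vert _{2}\leq R_{d}$, and (\ref{test}) holds for the Hilbert--Schmidt norm. Let $\Pi $ and $\Pi _{0}$ be the orthogonal projections of $\HH$ onto $\mathbb{R}e_{0}$ and $\HH_{0}$. By (\ref{haar}), the operator of this test is
\begin{equation}
\mathcal{D}_{c}=c_{0}\sqrt{d}\;\Pi +\frac{c_{1}\kappa _{d}}{\sqrt{d^{2}-1}}\,\Pi _{0}.  \label{Dc}
\end{equation}

First take $c_{0}=0$, $c_{1}=1$ and a standard Gaussian vector $T$ in $\HH^{\otimes N}$. Condition (\ref{exp}) holds because $2e<6$. The operator $B=\mathcal{D}_{c}^{\otimes N}T$ has $\E\Vert B\Vert _{2}^{2}=\kappa _{d}^{2N}$. Let $\rho $ be proportional to whichever of its parts $B_{\pm }$ has the larger Hilbert--Schmidt norm. Then $|\tr [\rho B]|\geq \Vert \rho \Vert _{2}\Vert B\Vert _{2}/\sqrt{2}$. Inserting this into (\ref{dual}), taking mean squares and using (\ref{net}), we obtain the converse to (\ref{up1}).

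\medskip \noindent \textbf{Statement 2.} \emph{The base $\kappa _{d}$ in (\ref{up1}) is optimal in every dimension:}
\begin{equation}
\frac{\kappa _{d}^{N}}{3C_{d,N}}\leq \sup_{\rho }\frac{\Upsilon _{\rho }^{pr}}{\sqrt{\tr [\rho ^{2}]}}\leq \sqrt{d}\;\kappa _{d}^{N-1}.
\end{equation}

To bound $\Upsilon _{d,N}^{pr}$ itself, we need pure states. Fix invertible qudit states $\tau _{+},\tau _{-}$, and define a positive definite operator $\Gamma $ on $\HH$ and a norm by
\begin{equation}
\Gamma X=\tfrac{1}{2}(\tau _{+}X\tau _{-}+\tau _{-}X\tau _{+}),\qquad |X|^{2}=\tr [X\,\Gamma X]=\Vert \tau _{+}^{1/2}X\tau _{-}^{1/2}\Vert _{2}^{2}.  \label{Gamma}
\end{equation}
Take any test for this norm and put $z=\sum_{s,a}\tr [\tau _{+}F_{a|s}\tau _{-}P_{a|s}]$. Then $\mathrm{Re}\,z=\Tr (\mathcal{D}\Gamma )$, where $\Tr $ denotes the trace of an operator on $\HH$. Let $\psi _{\pm }$ be independent centered, circularly symmetric complex Gaussian vectors with covariances $\tau _{\pm }^{\otimes N}$. Choose $\vartheta $ with $e^{i\vartheta }z^{N}=|z|^{N}$, and define $T$ by
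\begin{equation*}
\tr [TX]=\mathrm{Re}\bigl(e^{i\vartheta }\langle \psi _{+},X\psi _{-}\rangle \bigr),\qquad X\in \HH^{\otimes N}.
\end{equation*}

Let $X=X_{1}\otimes \cdots \otimes X_{N}$ with $|X_{n}|\leq 1$. By the singular value decomposition, $\tr [TX]$ is distributed as $\mathrm{Re}\sum_{j}w_{j}\bar{g}_{j}h_{j}$, with independent standard complex Gaussians $g_{j},h_{j}$ and $\sum_{j}w_{j}^{2}\leq 1$. Hence
\begin{equation*}
\E e^{\pm \sqrt{2}\,\tr [TX]}=\prod_{j}(1-w_{j}^{2}/2)^{-1}\leq 2,
\end{equation*}
and (\ref{exp}) holds.

As the state, take the normalized vector $\chi =\psi _{+}+\psi _{-}$, and put $Q=\langle \chi ,(\mathcal{D}^{\otimes N}T)\chi \rangle $. For Hermitian $F$ and $P$, phase invariance of $\psi _{\pm }$ gives
\begin{equation*}
\E\,\tr [TF]\,\langle \chi ,P\chi \rangle =\mathrm{Re}\bigl(e^{i\vartheta }\tr [\tau _{+}^{\otimes N}F\tau _{-}^{\otimes N}P]\bigr).
\end{equation*}
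Summing over settings and outcomes, and using (\ref{dual}), we find
\begin{equation}
\E Q=|z|^{N},\qquad |Q|\leq \Upsilon _{\chi }^{pr}\,\Lambda (T)\,\Vert \chi \Vert ^{2}.  \label{Q}
\end{equation}
Since $\chi $ is complex Gaussian, $\E\Vert \chi \Vert ^{4}\leq 2(\E\Vert \chi \Vert ^{2})^{2}=8$. The Cauchy--Schwarz inequality and (\ref{net}) now give
\begin{equation}
\Upsilon _{d,N}^{pr}\geq \frac{|\Tr (\mathcal{D}\Gamma )|^{N}}{5C_{d,N}}.  \label{low}
\end{equation}

Applying $\Gamma ^{-1/2}$ to the matrices $F_{a|v}$ in (\ref{basic}) produces a test for the norm (\ref{Gamma}), with $\mathcal{D}=\mathcal{D}_{c}\Gamma ^{-1/2}$. For the best choice of $c_{0},c_{1}$,
\begin{equation}
(\Tr \,\mathcal{D}\Gamma )^{2}=d\,(\Tr \,\Pi \Gamma ^{1/2})^{2}+\frac{\kappa _{d}^{2}}{d^{2}-1}(\Tr \,\Pi _{0}\Gamma ^{1/2})^{2}.  \label{value}
\end{equation}
For $\tau _{\pm }=I/d$, the operator $\Gamma ^{1/2}$ is multiplication by $1/d$, and (\ref{value}) equals $\beta _{d}^{2}$.

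This choice of $\tau _{\pm }$ is not the best one. Let $\tau _{\pm }=(I\pm \sqrt{t}\,Z)/d$, with $Z\in \HH_{0}$, $\tr [Z^{2}]=d$ and small $t>0$. Then $\Gamma =(1-t\mathcal{Z})/d^{2}$, where $\mathcal{Z}X=ZXZ$. We have $\Tr \,\mathcal{Z}=(\tr [Z])^{2}=0$ and $\Tr \,\Pi \mathcal{Z}=1$. Therefore, up to $O(t^{2})$,
\begin{equation*}
d\,\Tr \,\Pi \Gamma ^{1/2}=1-t/2,\qquad d\,\Tr \,\Pi _{0}\Gamma ^{1/2}=d^{2}-1+t/2.
\end{equation*}
So (\ref{value}) equals $\beta _{d}^{2}+t(\kappa _{d}^{2}-d)/d^{2}+O(t^{2})$, which exceeds $\beta _{d}^{2}$ by (\ref{kd}). Together with Statement 1, this proves the two-sided bound.

\medskip \noindent \textbf{Statement 3.} \emph{For all $d,N\geq 2$,}
\begin{equation}
\frac{\beta _{d}^{N}}{5d^{2}N\ln (4N+1)}\leq \Upsilon _{d,N}^{pr}\leq \sqrt{d}\;\kappa _{d}^{N-1},
\end{equation}
\emph{and the growth rates satisfy}
\begin{equation}
\sqrt{1-d^{-2}}\;\kappa _{d}<\beta _{d}<r_{d}^{pr}\leq \kappa _{d},\qquad r_{d}^{pr}\leq r_{d}\leq k(\zeta _{d}).  \label{rates}
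\end{equation}

The constant $\beta _{d}$ also has an exact meaning. For $\tau _{\pm }=I/d$, the vector $\chi /\Vert \chi \Vert $ is uniformly distributed. The Carbery--Wright inequality \cite{CW} states that a nonzero real polynomial $Q$ of degree at most $4$ in any number of Gaussian variables satisfies
\begin{equation*}
\Pr \bigl(|Q|\leq \varepsilon (\E Q^{2})^{1/2}\bigr)\leq C\varepsilon ^{1/4}
\end{equation*}
with an absolute constant $C$. Our $Q$ is such a polynomial, and $\E Q\geq \beta _{d}^{N}$. Hence $|Q|\geq \beta _{d}^{N}/N$ with probability tending to one as $N\rightarrow \infty $. By Markov's inequality, the same is true of the event $\Lambda (T)\Vert \chi \Vert ^{2}\leq 5NC_{d,N}$. On these two events, (\ref{Q}) gives $\Upsilon _{\chi }^{pr}\geq \beta _{d}^{N}/(5N^{2}C_{d,N})$.

Conversely, let $\rho $ be a uniformly distributed pure state. Relation (\ref{haar}) in dimension $d^{N}$ gives $\E\rho _{\mathbf{j}}^{2}\leq d^{-2N}$ for $\mathbf{j}\neq \mathbf{0}$, while $\rho _{\mathbf{0}}^{2}=d^{-N}$. For the model (\ref{Gpr}), $\sum_{j}\lambda _{j}=d^{2}\beta _{d}^{2}$. So (\ref{mu}) and (\ref{second}) imply $\E(\Upsilon _{\rho }^{pr})^{2}\leq d\,\beta _{d}^{2N-2}+1$. As $\beta _{d}>1$, Markov's inequality supplies the matching upper bound.

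\medskip \noindent \textbf{Statement 4.} \emph{For every $d\geq 2$ and a uniformly distributed pure $N$-qudit state $\rho $, the quantity $(\Upsilon _{\rho }^{pr})^{1/N}$ converges in probability to $\beta _{d}$ as $N\rightarrow \infty $.}

\section{Quantum nonlocality: evaluation in $d$}

For a fixed unit vector $u$, the numbers $p_{a}=|\langle v_{a},u\rangle |^{2}$ are distributed as independent standard exponential variables divided by their sum. This sum has mean $d$ and is independent of the ratios. Hence $\E\max_{a}p_{a}=H_{d}/d$, and the choice $Y\propto P_{u}-I/d$ in (\ref{R}) gives
\begin{equation}
R_{d}\geq R_{d}^{\circ }:=\frac{H_{d}-1}{\sqrt{d(d-1)}}.  \label{Rlow}
\end{equation}

\emph{For an upper bound valid in every dimension}, let $Y\in \HH_{0}$ with $\Vert Y\Vert _{2}=1$, and put $x_{a}=\langle v_{a},Yv_{a}\rangle $. The vector $x$ lies in the hyperplane $\sum_{a}x_{a}=0$, and $\E\Vert x\Vert ^{2}=1/(d+1)$ by (\ref{haar}). Rotate a pair $v_{a},v_{b}$ by an independent Haar unitary of their span. This preserves the distribution of $x$, fixes $x_{a}+x_{b}$ and the other coordinates, and makes $x_{a}-x_{b}$ uniform on a centered interval.

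Add to $x$ an independent isotropic Gaussian vector in the hyperplane, whose variance we send to zero at the end. The convolution of a centered uniform and a centered Gaussian distribution on the line is symmetric and unimodal. So $x$ now has a smooth permutation invariant density, whose derivative in the direction that raises $x_{a}$ and lowers $x_{b}$ is nonpositive wherever $x_{a}\geq x_{b}$.

Order the coordinates as $x_{1}\geq \cdots \geq x_{d}$. For $1\leq k<d$, let $h_{k}=(1,\ldots ,1,-k,0,\ldots ,0)$ with $k$ ones, and put $t_{k}=\langle h_{k},x\rangle $. The $h_{k}$ form an orthogonal basis of the hyperplane, with $\Vert h_{k}\Vert ^{2}=k(k+1)$. Therefore
\begin{equation}
x_{1}=\sum_{k}\frac{t_{k}}{k(k+1)},\qquad \Vert x\Vert ^{2}=\sum_{k}\frac{t_{k}^{2}}{k(k+1)}.  \label{helmert}
\end{equation}
Since $t_{k}-t_{k-1}=k(x_{k}-x_{k+1})$, with $t_{0}=0$, the ordering means that $0\leq t_{1}\leq \cdots \leq t_{d-1}$. On this cone, the density is nonincreasing in each $t_{k}$, because $h_{k}$ is a sum of directions of the above kind.

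Integrate out $t_{1},\ldots ,t_{k-1}$ after rescaling them by $t_{k}$. This shows that, given $t_{k+1},\ldots ,t_{d-1}$, the density of $t_{k}$ is $t^{k-1}$ times a nonincreasing function on $[0,t_{k+1}]$, where $t_{d}=\infty $. Such a density is a mixture of the densities $kt^{k-1}/\ell ^{k}$ on $[0,\ell ]$, with a random endpoint $\ell \leq t_{k+1}$. Consequently,
\begin{equation*}
\E t_{k}=\frac{k}{k+1}\,\E\ell ,\qquad q_{k}^{2}:=\frac{\E t_{k}^{2}}{k(k+1)}=\frac{\E\ell ^{2}}{(k+1)(k+2)}.
\end{equation*}
It follows that $q_{1}\leq \cdots \leq q_{d-1}$ and that
\begin{equation*}
\frac{\E t_{k}}{k(k+1)}\leq \frac{\sqrt{k+2}}{(k+1)^{3/2}}\,q_{k}.
\end{equation*}
The coefficients of $q_{k}$ decrease with $k$. Chebyshev's sum inequality, the Cauchy--Schwarz inequality and (\ref{helmert}) thus give
\begin{equation}
\E x_{1}\leq L_{d}\Bigl(\frac{\E\Vert x\Vert ^{2}}{d-1}\Bigr)^{1/2},\qquad L_{d}=\sum_{j=2}^{d}\frac{1}{j}\sqrt{1+\frac{1}{j}}.
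\end{equation}
Removing the Gaussian vector, we get $R_{d}\leq L_{d}/\sqrt{d^{2}-1}$, that is, $\kappa _{d}\geq (d-1)/L_{d}$. Moreover,
\begin{equation*}
L_{d}^{2}\leq (d-1)\sum_{j=2}^{d}\frac{j+1}{j^{3}}<(d-1)\sum_{j=2}^{d}\frac{1}{j(j-1)}=\frac{(d-1)^{2}}{d},
\end{equation*}
which proves (\ref{kd}).

\emph{For large $d$, relation (\ref{Rlow}) is an equality.} To prove this, we use an exponential moment bound. Let $W$ be a traceless Hermitian matrix on $\mathbb{C}^{n}$ with eigenvalues $w_{j}\leq w$. Let $v$ be a uniform unit vector and $g$ a standard complex Gaussian vector. Jensen's inequality over the length of $g$ gives, for $\lambda \geq 0$ with $\lambda w<1$,
\begin{equation}
\E e^{\lambda n\langle v,Wv\rangle }\leq \E e^{\lambda \langle g,Wg\rangle }=\prod_{j}\frac{e^{-\lambda w_{j}}}{1-\lambda w_{j}}\leq \exp \frac{\lambda ^{2}\Vert W\Vert _{2}^{2}}{2(1-\lambda w)}.  \label{mgf}
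\end{equation}

Let $Y$ be a maximizer in (\ref{R}), with largest eigenvalue $y$ and a corresponding unit eigenvector $u$. Using (\ref{mgf}) with $1/\lambda =y+(2\ln d)^{-1/2}$, we have
\begin{equation*}
H_{d}-1\leq d\,m(Y)\leq \frac{1}{\lambda }\ln \bigl(d\,\E e^{\lambda d\langle v_{1},Yv_{1}\rangle }\bigr)\leq y\ln d+\sqrt{2\ln d}.
\end{equation*}
Hence $y\rightarrow 1$ as $d\rightarrow \infty $. Write $Y=\alpha (P_{u}-I/d)+Z$ with $\alpha =yd/(d-1)$. Then $Z$ is traceless, $Zu=0$, and $\varepsilon =\Vert Z\Vert _{2}$ satisfies $\varepsilon ^{2}=1-\alpha ^{2}(1-1/d)\leq 1-y^{2}\rightarrow 0$.

Suppose that $\varepsilon >0$, and put $\delta =4\varepsilon /(d-1)$. Number the basis so that $p_{1}\geq \cdots \geq p_{d}$. Given these numbers, $\xi _{a}=\langle v_{a},Zv_{a}\rangle $ is distributed as $(1-p_{a})\langle v,Zv\rangle $, with $v$ uniform in $u^{\perp }$. So $\xi _{a}$ has conditional mean zero, and (\ref{mgf}) with $\lambda =1/(2\varepsilon )$ bounds the conditional mean of $e^{\pm 2\xi _{a}/\delta }$ by $e^{1/4}$. By the Cauchy--Schwarz inequality, the same bound holds for $e^{(\xi _{a}-\xi _{1})/\delta }$. Now
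\begin{equation*}
\max_{a}(\alpha p_{a}+\xi _{a})\leq \alpha p_{1}+\xi _{1}+\sum_{a\geq 2}\bigl(\xi _{a}-\xi _{1}-\alpha (p_{1}-p_{a})\bigr)_{+},
\end{equation*}
and $t_{+}\leq \delta e^{t/\delta -1}$ for all real $t$. With $\nu =y/(4\varepsilon )$, this gives
\begin{equation*}
m(Y)\leq \sqrt{1-\varepsilon ^{2}}\,R_{d}^{\circ }+\delta \sum_{a\geq 2}\E e^{-\nu d(p_{1}-p_{a})}.
\end{equation*}
The gaps between decreasingly ordered standard exponential variables are independent and exponential, with rates $1,2,\ldots $. By Jensen's inequality over the sum of these variables, the $a$-th term is at most $\pi _{a-1}$, where $\pi _{k}=\prod_{j\leq k}j/(j+\nu )$. The identity $(\nu -1)\pi _{k}=k\pi _{k-1}-(k+1)\pi _{k}$ shows that $\sum_{k\geq 1}\pi _{k}\leq 1/(\nu -1)$ for $\nu >1$. Thus, for large $d$,
\begin{equation*}
m(Y)\leq R_{d}^{\circ }-\varepsilon ^{2}\Bigl(\frac{R_{d}^{\circ }}{2}-\frac{16}{(d-1)(y-4\varepsilon )}\Bigr).
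\end{equation*}
Since $(d-1)R_{d}^{\circ }\rightarrow \infty $, the bracket is eventually positive, in contradiction with (\ref{Rlow}). So $\varepsilon =0$ and $R_{d}=R_{d}^{\circ }$ for all large $d$.

\medskip \noindent \textbf{Statement 5.} \emph{For every $d\geq 2$,}
\begin{equation}
\frac{d-1}{L_{d}}\leq \kappa _{d}\leq \sqrt{\frac{d}{d+1}}\;\frac{d-1}{H_{d}-1}.  \label{kbounds}
\end{equation}
\emph{The right-hand inequality is an equality for $d=2$, where the two bounds coincide, and for all sufficiently large $d$.}

\medskip By (\ref{rates}), $0\leq \kappa _{d}-r_{d}^{pr}\leq \kappa _{d}/d^{2}$. Since $(d-1)\sqrt{d/(d+1)}=d-3/2+O(1/d)$, Statement 5 proves the second relation in (\ref{main}).

For the first relation, put $D=d/(1+\ln d)$. Jensen's inequality gives $E_{1}(x)\geq e^{-x}/(1+x)$, so that $d\,E_{1}(x)\geq De^{-x}$ for $0<x\leq \ln D$. By (\ref{zeta}),
\begin{equation*}
d\,\zeta _{d}\geq \int_{0}^{\ln D}\bigl(1-e^{-De^{-x}}\bigr)\mathrm{d}x\geq \ln D-E_{1}(1)\geq \ln d-\ln (1+\ln d)-1.
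\end{equation*}
As $r_{d}^{pr}\leq r_{d}\leq 1/\zeta _{d}$, \emph{the proof of (\ref{main}) is complete.}

As an example, consider \emph{qubits}. Here $\kappa _{2}=\sqrt{8/3}$ and $\beta _{2}=\sqrt{5/2}$, and the lower bound can be raised by adapting the measurements to $\tau _{\pm }$. Let $\boldsymbol{\sigma }$ be the vector of Pauli matrices, and take $\tau _{\pm }=(I\pm \sigma _{3}/\sqrt{2})/2$. The norm (\ref{Gamma}) becomes
\begin{equation*}
|x_{0}I+\mathbf{x}\cdot \boldsymbol{\sigma }|^{2}=x_{0}^{2}/4+\Vert A\mathbf{x}\Vert ^{2},\qquad A=\tfrac{1}{2}\,\mathrm{diag}(\sqrt{3},\sqrt{3},1).
\end{equation*}
For a setting $\mathbf{n}$ uniform on the unit sphere of $\mathbb{R}^{3}$, measure the spin along $A\mathbf{n}$ and put
\begin{equation*}
F_{\pm |\mathbf{n}}=2c_{0}I\pm 2c_{1}(A^{-1}\mathbf{n})\cdot \boldsymbol{\sigma },\qquad c_{0}^{2}+c_{1}^{2}=1.
\end{equation*}
This is a test, because $\Vert \E\,a(\mathbf{n})\mathbf{n}\Vert \leq 1/2$ for every assignment of signs $a(\mathbf{n})$. It has $\Tr (\mathcal{D}\Gamma )=c_{0}/2+2c_{1}\E\Vert A\mathbf{n}\Vert $, where
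\begin{equation*}
2\,\E\Vert A\mathbf{n}\Vert =\int_{0}^{1}\sqrt{3-2x^{2}}\,\mathrm{d}x=\frac{1}{2}+\frac{3}{2\sqrt{2}}\arcsin \sqrt{\frac{2}{3}}>1.513.
\end{equation*}
The best $c_{0},c_{1}$ give a base larger than $(1/4+1.513^{2})^{1/2}>1.593$ in (\ref{low}). With Statement 1, we obtain
\begin{equation}
1.593<r_{2}^{pr}\leq r_{2}\leq \sqrt{8/3}<1.633.  \label{qubit}
\end{equation}

For small dimensions, (\ref{rates}), (\ref{kbounds}) and (\ref{qubit}) compare with (\ref{old}) as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$d$ & $2$ & $3$ & $4$ & $5$ & $10$ \\ \hline
lower bound on $r_{d}^{pr}$ & $1.59$ & $1.97$ & $2.32$ & $2.65$ & $4.11$ \\
upper bound on $r_{d}^{pr}$ & $1.64$ & $2.08$ & $2.48$ & $2.85$ & $4.45$ \\
base $2d-1$ in (\ref{old}) & $3$ & $5$ & $7$ & $9$ & $19$
\end{tabular}
\end{center}

\section{Conceptual issues}

By \cite{L12,L17}, the maximal Bell violation in a scenario equals the least total variation norm of its LqHV models. Thus $r_{d}$ is the factor per qudit by which this norm must grow in the worst case, and (\ref{main}) shows that it is asymptotically $d/\ln d$. At this order, generalized measurements give no advantage over projective ones.

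In the model (\ref{Gpr}), the variables and response rules at $N-1$ sites do not depend on the state. Statement 4 shows that this simple model is nevertheless optimal, on the exponential scale, for projective measurements on almost all pure states.

Typical states are highly nonlocal. For the $N$-qudit GHZ state, the violation is at most $1+2^{N-1}(d-1)$ \cite{L12}, whereas (\ref{kd}) implies $\beta _{d}>\sqrt{d}$. So, for every $d\geq 4$, a typical pure state is exponentially more nonlocal than the GHZ state. This does not contradict the small typical violations found in \cite{DO,DDO}, which concern restricted classes of Bell inequalities. At the same time, $\beta _{d}<r_{d}^{pr}$, so typical states are not the most nonlocal ones under projective measurements.

Our lower bounds do not require the number of settings to grow with $N$. Discretizing a test gives a base within any $\varepsilon >0$ of the stated one, with a number of settings that depends only on $d$ and $\varepsilon $. For a small number $S$ of settings, the bound $(2S-1)^{N-1}$ of \cite{L12} may still be better than (\ref{up2}).

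Several questions remain open. We have not found the exact value of $r_{d}$ or $r_{d}^{pr}$ for any fixed $d$, nor decided whether the two coincide. We do not know whether the right-hand inequality in (\ref{kbounds}) is an equality in every dimension. Finally, the prefactors in our bounds are polynomial in $d$, so they do not determine the order of the violation for fixed $N$ and large $d$.

\end{document}
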